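\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\mCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\nuS}{\nu_{\mathbb S}}
\newcommand{\tauS}{\tau_{\mathbb S}}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Floer spectra and the genus of surfaces bounded by a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

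\begin{abstract}
We use the Seiberg--Witten Floer spectra of large surgeries to define a concordance invariant $\nuS\geq\nu^+\geq\tau$, and we prove that it satisfies the Ozsv\'ath--Szab\'o genus bound in every negative definite four-manifold. The new bound is sharp, and arbitrarily large, for a family of topologically slice knots which are $\nu^+$-equivalent to the unknot. These examples come from a second result: knots with arbitrarily large $\tau$ bound null-homologous disks in the $K3$ surface. Thus the bound for $\tau$ does not extend to four-manifolds with non-zero Seiberg--Witten invariants. We give a substitute which does hold in $K3$, and which agrees with $\tau$ for thin knots.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a smooth, compact, oriented four-manifold with $\partial W=S^3$ and $b_1(W)=b_2^+(W)=0$. By Donaldson's theorem its intersection form has an orthonormal basis. Write $|[\Sigma]|$ for the sum of the absolute values of the coordinates of a homology class in such a basis. Ozsv\'ath and Szab\'o \cite{OS03} proved that a surface $\Sigma\subset W$ bounded by a knot $K$ satisfies
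\begin{equation}\label{eq:OS}
2\tau(K)+\big|[\Sigma]\big|+[\Sigma]\cdot[\Sigma]\leq 2g(\Sigma).
\end{equation}

This has since been improved within knot Floer homology. One can replace $\tau$ by the invariant $\nu^+\geq\tau$. For the four-ball this is due to Rasmussen \cite{Ras} and Hom and Wu \cite{HW}. In general it follows from Zemke's grading formula \cite{ZemGr}, which also gives a bound in terms of $\Upsilon$. In the four-ball there is the stronger bound $\omega^+$ of Juh\'asz and Zemke \cite{JZ}; see also Sato \cite{Sato}. All of these depend only on the $\nu^+$-equivalence class of $K$, that is, on its knot Floer complex up to acyclic summands \cite{Hom}.

The purpose of this paper is to strengthen \eqref{eq:OS} by an invariant which the $\nu^+$-equivalence class does not determine. For integers $m\geq0$ and $n>2m$, let $X_n(K)$ be the trace of $n$-surgery on $K$. Let $\s_m$ be the $\SpinC$ structure on it whose first Chern class takes the value $2m-n$ on a capped-off Seifert surface, and let $\ft_m$ be its restriction to $S^3_n(K)$. Manolescu \cite{Man03} associates to these data a circle-equivariant spectrum $\SWF(S^3_n(K),\ft_m)$. For the unknot this is the sphere $S^{q_{n,m}\C}$, where
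$$q_{n,m}=\frac{(n-2m)^2-n}{8n}.$$
Call an equivariant stable map \emph{local} if it has odd degree on fixed points. We define $\nuS(K)$ to be the least $m\geq0$ such that, for all sufficiently large $n$, there is a local map
$$S^{q_{n,m}\C}\longrightarrow \SWF(S^3_n(K),\ft_m).$$
Our main inequality is proved in Section~\ref{sec:Proof}.

\begin{theorem}\label{thm:Main}
Let $W$ be a smooth, compact, oriented four-manifold with $\partial W=S^3$ and $b_1(W)=b_2^+(W)=0$. If a knot $K$ bounds a smoothly embedded surface $\Sigma\subset W$, then
$$2\nuS(K)+\big|[\Sigma]\big|+[\Sigma]\cdot[\Sigma]\leq 2g(\Sigma).$$
\end{theorem}

It contains \eqref{eq:OS} and its refinement by $\nu^+$. Writing $g^*$ for the four-ball genus, we have:

\begin{cor}\label{cor:Compare}
The integer $\nuS$ is a concordance invariant, and
$$\tau(K)\leq\nu^+(K)\leq\nuS(K)\leq g^*(K).$$
\end{cor}

The improvement can be arbitrarily large, even when the knot Floer bounds listed above and all topological obstructions vanish.

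\begin{theorem}\label{thm:Gap}
For every $p\geq1$ there is a knot $K_p$ with trivial Alexander polynomial such that
$$\nu^+(K_p)=\nu^+(-K_p)=0\qquad\text{and}\qquad \nuS(K_p)=p.$$
It bounds a null-homologous surface of genus $p$ in $B^4\#\mCP$, so Theorem~\ref{thm:Main} is sharp for $K_p$. Moreover, $\nuS(K\#K_p)\to\infty$ as $p\to\infty$, for every knot $K$.
\end{theorem}

The examples arise from asking whether the hypothesis $b_2^+=0$ is needed in \eqref{eq:OS}. For a closed four-manifold $X$, let $X^\circ$ be the complement of an open ball. A knot is \emph{H-slice in $X$} if it bounds a null-homologous smooth disk in $X^\circ$. The natural extension of \eqref{eq:OS} would allow any $X$ with a Seiberg--Witten basic class $c_1(\s)$, with $|\langle c_1(\s),[\Sigma]\rangle|$ in place of $|[\Sigma]|$. In particular, H-slice knots would have $\tau\leq0$.

There is evidence for this. Baraglia \cite{Bar} proved the extension for quasipositive knots when $b_1=0$, $b_2^+\equiv3\pmod4$ and the Seiberg--Witten invariant is odd. Related bounds appear in \cite{MMP,IMT,IKT,NQ}. Hedden and Raoux \cite{HR} extended \eqref{eq:OS} to cobordisms which act non-trivially on $\HFa$, although for knots in $S^3$ this still forces $b_2^+=0$. We show in Section~\ref{sec:Examples} that the extension is false.

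\begin{theorem}\label{thm:HSlice}
Let $X$ be a closed four-manifold with $b_2^+(X)>0$ which has a handle decomposition without one- or three-handles; for example, $X=K3$. For every $p\geq1$, there is a knot with $\tau=p$ and trivial Alexander polynomial which is H-slice in $X$.
\end{theorem}

\begin{cor}\label{cor:Converse}
A closed, simply connected four-manifold $X$ has $b_2^+(X)=0$ if and only if $\tau(K)\leq0$ for every knot $K$ which is H-slice in some $X\#\ell\,\mCP$.
\end{cor}

The invariant $\nuS$ supplies a substitute. For a braid $\beta$, let $\slk(\beta)$ be its writhe minus its number of strands. Set
$$\tauS(K)=\max_\beta\Big\{\frac{\slk(\beta)+1}{2}-\nuS(\widehat\beta\#-K)\Big\},$$
where $\beta$ runs over braids whose closure $\widehat\beta$ is a knot. Call $(X,\s)$ \emph{admissible} if $X$ is closed, $b_1(X)=0$, and the non-equivariant Bauer--Furuta invariant of $(X,\s)$ has non-zero product with the Hopf map $\eta$. By \cite{Bau}, this includes symplectic manifolds with $b_1=0$ and $b_2^+\equiv3\pmod 4$, with their canonical $\SpinC$ structures, and connected sums of two of them.

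\begin{theorem}\label{thm:Indefinite}
If $(X,\s)$ is admissible and $K$ bounds a surface $\Sigma\subset X^\circ$, then
$$2\tauS(K)+\big|\langle c_1(\s),[\Sigma]\rangle\big|+[\Sigma]\cdot[\Sigma]\leq2g(\Sigma).$$
We have $\slk(\beta)+1\leq2\tauS(K)\leq2\tau(K)$ for every braid $\beta$ with closure $K$. If $\HFKa(K)$ is thin, for instance if $K$ is quasi-alternating, then $\tauS(K)=\tau(K)$.
\end{theorem}

Section~\ref{sec:Review} collects what we need about Floer spectra. Theorem~\ref{thm:Indefinite} is proved in Section~\ref{sec:General}.

\medskip
\noindent\textbf{Remarks.} Local maps were introduced, in a slightly stricter form, by Stoffregen \cite{Sto}. Using the exterior of a capped-off surface as a definite cobordism follows Rasmussen \cite{Ras}. Lemma~\ref{lem:Vanish} is the neck-stretching argument of Kronheimer and Mrowka \cite{KM94}; compare \cite{IMT}. The use of curves in $K3$ goes back to \cite{KM93,Rud}, and its combination with Bauer's connected sum theorem to \cite{MMP,Bar}. Analogues of \eqref{eq:OS} are also known for Rasmussen's invariant in connected sums of $\mCP$ \cite{MMSW,Ren}, and for invariants from instantons and branched covers \cite{DISST,Bar2}. We do not claim an inequality, valid for all knots, between $\nuS$ and these invariants or $\omega^+$.

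\section{Properties of the Floer spectrum}\label{sec:Review}

Surfaces are smooth, connected and oriented, and $-K$ is the mirror of $K$ with reversed orientation. Floer homology has coefficients in $\F=\Z/2\Z$. We write $\T$ for the circle group.

\subsection{Spectra and local maps}

Let $Y$ be a rational homology sphere with a $\SpinC$ structure $\ft$. The spectrum $\SWF(Y,\ft)$ is a finite pointed $\T$-complex, free away from its fixed set, formally desuspended by copies of $\R$ and by a rational number of copies of $\C$. Its fixed points form the sphere $S^0$. Composites, suspensions and Spanier--Whitehead duals of local maps are local.

For a four-manifold $V$ whose boundary components are rational homology spheres, put
$$q(V,\s)=\frac{c_1(\s)^2-\sigma(V)}{8}.$$
This is additive under gluing along such boundary components. When we \emph{blow up}, we always extend $\s$ over $\mCP$ in one of the two ways with $c_1^2=-1$, so $q$ is unchanged. We use the following facts.

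\begin{enumerate}
\item[(P1)] \cite{Man03} The spectrum $\SWF(-Y,\ft)$ is dual to $\SWF(Y,\ft)$. If $Y$ is $S^3$ or a lens space, then $\SWF(Y,\ft)=S^{(d(Y,\ft)/2)\C}$.

\item[(P2)] \cite{Man03,Kh,Man07} A connected cobordism $(V,\s)$ from $Y_0$ to $Y_1$ with $b_1(V)=0$ induces a map
$$\Psi_{V,\s}\colon\Sigma^{q(V,\s)\C}\SWF(Y_0,\s|_{Y_0})\longrightarrow\Sigma^{b_2^+(V)\R}\SWF(Y_1,\s|_{Y_1}).$$
It is independent of the metric and compatible with composition of cobordisms. If $b_2^+(V)=0$, it has degree $\pm1$ on fixed points. A manifold with connected or empty boundary is regarded as a cobordism from $S^3$ by removing balls. In the closed case $\Psi$ is the Bauer--Furuta invariant.

\item[(P3)] \cite[Section 3]{Man16} If $\s$ comes from a spin structure, then $\Psi_{V,\s}$ is represented by a map equivariant under $\mathrm{Pin}(2)=\T\cup j\T$. On $\T$-fixed points this map is, up to equivariant homotopy equivalence, the compactification of a linear inclusion $\widetilde\R^a\subset\widetilde\R^{a+b_2^+(V)}$. Here $\widetilde\R$ is the sign representation of $\mathrm{Pin}(2)/\T$.

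\item[(P4)] \cite{LM,KLT,CG,Ram} The reduced Borel homology and the ordinary reduced homology of $\SWF(Y,\ft)$ are isomorphic to $HF^+(Y,\ft)$ and $\HFa(Y,\ft)$, with their absolute gradings and $U$-action. Hence, by localization, a local map $S^{q\C}\to\SWF(Y,\ft)$ forces $2q\leq d(Y,\ft)$.

\item[(P5)] \cite[Section 3]{BF} An equivariant stable self-map of $S^{q\C}$ has the same degree as its restriction to the fixed points. In particular, blowing up changes $\Psi$ only by an equivalence.

\item[(P6)] \cite[Proposition 4.4]{Bau} The non-equivariant Bauer--Furuta invariant of $K3$, with its spin structure, is $\eta$. Since $\eta^2\neq0$, the $K3$ surface is admissible.
\end{enumerate}

\subsection{Floer spectra and surgeries}

Observe that $q_{n,m}=q(X_n(K),\s_m)$. For $0\leq 2m<n$, the formula of Ni and Wu \cite{NW} reads
\begin{equation}\label{eq:NiWu}
d(S^3_n(K),\ft_m)=2q_{n,m}-2V_m(K).
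\end{equation}
Here $V_m(K)\geq0$, and $\nu^+(K)$ is the least $m\geq0$ with $V_m(K)=0$.

\begin{prop}\label{prop:Basic}
The quantity $\nuS$ is a concordance invariant, and $\nu^+(K)\leq\nuS(K)$.
\end{prop}

\begin{proof}
A concordance gives homology cobordisms in both directions between the $n$-surgeries, and these match up the structures $\ft_m$. They induce local maps by (P2), which proves the first claim. If $m=\nuS(K)$, then (P4) and \eqref{eq:NiWu} give $V_m(K)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Proof}

The exterior of a closed surface of positive genus has a boundary component with $b_1>0$, to which (P2) does not apply. We will instead enlarge a neighborhood of the surface to a spin manifold bounded by a rational homology sphere. The invariant of this manifold vanishes, and conjugation turns a null-homotopy into a local map. We begin with these last two steps.

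\subsection{A vanishing lemma}

\begin{lemma}\label{lem:Vanish}
Let $Z$ be a compact, connected four-manifold with $b_1(Z)=0$ whose boundary $Y$ is a rational homology sphere. Suppose that $Z$ contains a closed surface $\hS$ of genus $g\geq1$ with
$$[\hS]\cdot[\hS]\geq0\qquad\text{and}\qquad\big|\langle c_1(\s),[\hS]\rangle\big|+[\hS]\cdot[\hS]>2g-2.$$
Then $\Psi_{Z,\s}$ is equivariantly stably null-homotopic.
\end{lemma}

\begin{proof}
Blowing up points of $\hS$ and using (P5), we reduce to the case where $[\hS]\cdot[\hS]=0$ and $c=|\langle c_1(\s),[\hS]\rangle|>2g-2$. Choose metrics on $Z$ which contain a neck $[0,T]\times S^1\times\hS$, are independent of $T$ outside the neck, and are cylindrical near $Y$. Give $S^1$ length one, and give $\hS$ constant curvature and area one. The scalar curvature $\kappa$ equals $-4\pi(2g-2)$ on the neck.

We claim that for large $T$ there is no Seiberg--Witten solution $(A,\Phi)$ on $Z$, reducible or not, whose restriction to $Y$ extends to a bounded half-trajectory of the Seiberg--Witten flow. For any solution, the energy identity \cite[Section 4.5]{KM07} gives
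$$\frac14\int_Z|F_{A^t}|^2\leq\frac1{16}\int_Z\kappa^2+C_0-2\mathcal L\big((A,\Phi)|_Y\big).$$
Here $\mathcal L$ is the Chern--Simons--Dirac functional, and $C_0$ does not depend on $T$. Along a bounded half-trajectory, $\mathcal L$ decreases to a critical value. The critical set is compact modulo gauge, so the last term is bounded above independently of $T$. On the other hand, $\int|F_{A^t}|^2\geq4\pi^2c^2$ over each copy of $\hS$ in the neck. Therefore
$$4\pi^2c^2\,T\leq4\pi^2(2g-2)^2\,T+C_1$$
with $C_1$ independent of $T$. This fails for large $T$, proving the claim. Fix such a $T$.

Recall the construction of $\Psi_{Z,\s}$ from \cite[Section 9]{Man03} and \cite[Section 4]{Kh}. For large $i$ it is represented by a map
$$B_i/\partial B_i\longrightarrow V_i^+\wedge(N_i/L_i).$$
Here $B_i$ is a ball in a finite-dimensional space of configurations on $Z$, $V_i$ is a finite-dimensional representation, and $(N_i,L_i)$ is an index pair for the approximate flow on $Y$. A configuration $x$ goes to the base point unless it solves the approximate equations to within $\epsilon_i$, where $\epsilon_i\to0$. If it does, its second coordinate is its restriction $r_i(x)\in N_i$ to $Y$.

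The construction rests on the following compactness property. If $x_i$ are such approximate solutions and the forward orbit of $r_i(x_i)$ stays in $N_i$, then a subsequence converges to a solution on $Z$ whose restriction extends to a bounded half-trajectory. We have excluded such solutions. Hence, for large $i$, the orbit of every such $r_i(x)$ leaves $N_i$, and so passes through $L_i$. By compactness this happens within a uniform time. Composing the map with the induced semiflow on $N_i/L_i$ gives an equivariant null-homotopy.
\end{proof}

\subsection{Local maps from spin structures}

The next lemma is the reason for allowing arbitrary odd degrees in the definition of a local map.

\begin{lemma}\label{lem:Spin}
Let $Z$ be a compact, connected four-manifold with $b_1(Z)=0$ and $b_2^+(Z)=1$, bounded by a rational homology sphere $Y$. Suppose that $\s$ comes from a spin structure and that $\Psi_{Z,\s}$ is $\T$-equivariantly stably null-homotopic. Then there is a local map $S^{q(Z,\s)\C}\to\SWF(Y,\s|_Y)$.
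\end{lemma}

\begin{proof}
By (P3), $\Psi_{Z,\s}$ is represented by a $\mathrm{Pin}(2)$-map $f\colon A\to B$. After suspending by copies of $\widetilde\R$ and of the quaternions, we may assume that there is a $\T$-equivariant homotopy $H_t$, $t\in[0,\infty]$, from $H_0=f$ to the constant map. Define $h\colon\widetilde\R^+\wedge A\to B$ by
$$h(t,x)=H_t(x),\qquad h(-t,x)=jH_t(j^{-1}x)\qquad(t\geq0).$$
The two formulas agree at $t=0$ because $f$ commutes with $j$. Since $j$ normalizes $\T$ and $j^2\in\T$, the map $h$ is $\mathrm{Pin}(2)$-equivariant.

On $\T$-fixed points, $h$ is a $\Z/2\Z$-equivariant self-map of $(\widetilde\R^{a+1})^+$ which is the identity on the fixed set $\{0,\infty\}$. By Smith theory it has odd degree. As a $\T$-equivariant stable map, $h$ goes from $\Sigma^{\R}S^{q(Z,\s)\C}$ to $\Sigma^{\R}\SWF(Y,\s|_Y)$. Its desuspension is the required map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}

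Let $g=g(\Sigma)$, and put
$$m=g-\tfrac12\Big(\big|[\Sigma]\big|+[\Sigma]\cdot[\Sigma]\Big).$$
This is a non-negative integer, and we must show that $\nuS(K)\leq m$.

By Donaldson's theorem there is a $\SpinC$ structure $\s_W$ on $W$ with $c_1(\s_W)^2=-b_2(W)$ and $\langle c_1(\s_W),[\Sigma]\rangle=|[\Sigma]|$. Attach an $n$-framed two-handle to $W$ along $K$. The result $Z$ is the connected sum of $W\cup B^4$ and $X_n(K)$, and we give it the structure $\s=\s_W\#\s_m$. Then
$$b_1(Z)=0,\qquad b_2^+(Z)=1,\qquad q(Z,\s)=q_{n,m}.$$
The core of the handle caps off $\Sigma$ to a closed surface $\hS$ of genus $g$, with
$$e:=[\hS]\cdot[\hS]=n+[\Sigma]\cdot[\Sigma],\qquad\langle c_1(\s),[\hS]\rangle=2g-e.$$
Let $n$ be any integer with $n>2m$ and $e>2g$.

It suffices to find, in the interior of some blow-up of $Z$, a connected submanifold $Z_1$ with the following properties: $b_1(Z_1)=0$, $b_2^+(Z_1)=1$, the boundary $Y_1$ is a rational homology sphere, and there is a local map
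\begin{equation}\label{eq:Local}
S^{q(Z_1,\s)\C}\longrightarrow\SWF(Y_1,\s|_{Y_1}).
\end{equation}
Indeed, the complement $Z_2$ of $Z_1$ is then a cobordism from $Y_1$ to $S^3_n(K)$ with $b_1=b_2^+=0$, and $q(Z_1,\s)+q(Z_2,\s)=q_{n,m}$. Composing a suspension of \eqref{eq:Local} with $\Psi_{Z_2,\s}$ gives a local map $S^{q_{n,m}\C}\to\SWF(S^3_n(K),\ft_m)$.

\medskip
\noindent\textbf{The case $g>0$.} Blow up $e-2g$ points of $\hS$, choosing the signs so that the proper transform $\hS'$ satisfies
$$[\hS']\cdot[\hS']=2g,\qquad\langle c_1(\s),[\hS']\rangle=0.$$
Build the blown-up manifold from a tubular neighborhood of $\hS'$ by attaching one-, two- and three-handles. Let $N$ be the union of the neighborhood and the one-handles. The group $H^2(N;\Z)\cong\Z$ is detected by $\hS'$, so we can fix a trivialization of the determinant line of $\s$ over $N$.

Since $b_1(Z)=0$, we can select two-handles whose attaching circles form a basis of $H_1(N;\Q)$. The obstruction to extending the trivialization over the core of a selected handle is an integer. Blowing up a point of the core and passing to the proper transform changes this integer by $+1$ or $-1$, as we choose. After further blow-ups, all these obstructions therefore vanish. Let $Z_1$ be the union of $N$ and neighborhoods of the new cores.

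The determinant line of $\s$ is trivial on $Z_1$, so $\s|_{Z_1}$ comes from a spin structure. We have $H_1(Z_1;\Q)=0$, and $H_2(Z_1;\Q)$ is spanned by $[\hS']$, which has positive square. Also $Z_1$ has handles of index at most two. Hence $b_2^+(Z_1)=1$, and $Y_1$ is a connected rational homology sphere. Lemma~\ref{lem:Vanish} applied to $\hS'$ shows that $\Psi_{Z_1,\s}$ is null. Lemma~\ref{lem:Spin} now gives \eqref{eq:Local}.

\medskip
\noindent\textbf{The case $g=0$.} Let $Z_1$ be a tubular neighborhood of $\hS$. It is the trace of $e$-surgery on the unknot, and $\s$ restricts to $\s_0$ on it. By (P1) and \eqref{eq:NiWu}, the two sides of \eqref{eq:Local} are equal, and we take the identity. \qed

\subsection{Corollaries and a lower bound}

\begin{proof}[Proof of Corollary~\ref{cor:Compare}]
Theorem~\ref{thm:Main} with $W=B^4$ gives $\nuS\leq g^*$; in particular, $\nuS$ is finite. The rest is Proposition~\ref{prop:Basic} and the inequality $\tau\leq\nu^+$ of \cite{HW}.
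\end{proof}

To bound $\nuS$ from below by something other than $\nu^+$, we use surfaces in $K3$.

\begin{lemma}\label{lem:K3}
Let $\beta$ be a braid whose closure is a knot. Then $-\widehat\beta$ bounds surfaces $F\subset K3^\circ$ of arbitrarily large genus with
$$[F]\cdot[F]=2g(F)-1+\slk(\beta).$$
\end{lemma}

\begin{proof}
Suppose first that $\beta=(\sigma_1\cdots\sigma_{a-1})^b$ with $a,b$ coprime and positive, so that $\slk(\beta)=2g(T_{a,b})-1$. Take a projective $K3$ surface and a large multiple of an ample divisor. By Bertini's theorem, applied to the sections with a prescribed high-order jet at a point, this linear system contains a connected curve whose only singularity has link $T_{a,b}$. Remove a ball around the singular point. The adjunction formula shows that the remaining surface satisfies the stated equation, and its genus grows with the multiple.

Any $\beta$ can be turned into a braid of this form by inserting positive generators. Each insertion is a saddle move and raises $\slk$ by one. Adding the mirror of the resulting cobordism to the surface just constructed preserves the equation.
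\end{proof}

\begin{prop}\label{prop:Lower}
Suppose that $(X,\s)$ is admissible and that $K$ bounds $\Sigma\subset X^\circ$. For every braid $\beta$ whose closure is a knot,
$$\slk(\beta)+1-2\nuS(\widehat\beta\#-K)+\big|\langle c_1(\s),[\Sigma]\rangle\big|+[\Sigma]\cdot[\Sigma]\leq2g(\Sigma).$$
\end{prop}

\begin{proof}
Let $J=\widehat\beta\#-K$ and $m=\nuS(J)$. Fix $n>2m$ and a local map $\varphi\colon S^{q_{n,m}\C}\to\SWF(S^3_n(J),\ft_m)$. The manifold $N=-X_n(J)=X_{-n}(-J)$ is negative definite. Thus the composite of $\Psi_{N,\s_m}$ with the dual of $\varphi$ is a local self-map of $S^{-q_{n,m}\C}$. By (P5) it has odd degree.

Let $Z=X\#K3\#N$, with the $\SpinC$ structure given by $\s$, the spin structure and $\s_m$. By (P2) and (P6), the composite of $\Psi_Z$ with the dual of $\varphi$ is, non-equivariantly, an odd multiple of $\eta\cdot\Psi_{X,\s}$. This class has order two. Hence $\Psi_Z\neq0$. The same is true if we conjugate $\s$.

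Take $F$ as in Lemma~\ref{lem:K3}. The boundary sum of $\Sigma$ and $F$ is bounded by $-J$. The core of the two-handle of $N$ caps it off to a surface $\hS\subset Z$ of genus $g(\Sigma)+g(F)$. Conjugating $\s$ if necessary, we have
$$[\hS]\cdot[\hS]=[\Sigma]\cdot[\Sigma]+[F]\cdot[F]-n,\qquad
\big|\langle c_1,[\hS]\rangle\big|=\big|\langle c_1(\s),[\Sigma]\rangle\big|+n-2m.$$
Choose $F$ so that $\hS$ has positive genus and positive square. Lemma~\ref{lem:Vanish} gives
$$\big|\langle c_1(\s),[\Sigma]\rangle\big|+[\Sigma]\cdot[\Sigma]+[F]\cdot[F]-2m\leq2g(\Sigma)+2g(F)-2.$$
Substituting the value of $[F]\cdot[F]$ finishes the proof.
\end{proof}

\section{Some examples}\label{sec:Examples}

We now prove Theorem~\ref{thm:HSlice}, using only Heegaard Floer homology, and then deduce Theorem~\ref{thm:Gap}. For a link $\Lambda\subset S^3$ with framings $\phi=(\phi_1,\dots,\phi_k)$, let $X_{\phi-j}(\Lambda)$ be the trace obtained after lowering every framing by $j$. Let $D_\pm(K,t)$ be the $t$-twisted Whitehead double of $K$ with positive or negative clasp. Hedden \cite{Hed} showed that $\tau(D_+(K,t))$ is $1$ for $t<2\tau(K)$, and is $0$ otherwise. In this convention, $D_-(U,1)$ is the left-handed trefoil, where $U$ is the unknot.

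\subsection{Cables}

Let $X$ be as in Theorem~\ref{thm:HSlice}. Its two-handles are attached along a link $L=L_1\cup\dots\cup L_k$, with framings $f_i$ and unimodular linking matrix $Q$, and surgery on $L$ gives $S^3$. Let $\mu_i$ and $\lambda_i$ be the meridian and the framing curve of $L_i$. For $r\geq4$, let $\Lambda_i$ be the cable of $L_i$ in the class $r\lambda_i-\mu_i$, and let $\phi_i=r^2f_i$.

\begin{lemma}\label{lem:Cable}
If $r$ is sufficiently large, then for every $\SpinC$ structure $\s$ on $X_{\phi-2}(\Lambda)$, the induced map $\HFa(S^3)\to\HFa(S^3_{\phi-2}(\Lambda))$ is zero.
\end{lemma}

\begin{proof}
Let $Z=X_{\phi-r}(\Lambda)$. Its intersection matrix is $r(rQ-I)$, so $b_2^+(Z)>0$ for large $r$. The framing $\phi_i-r$ is the one given by the cabling torus. By \cite[Section 7]{Gor},
$$\partial Z=Y_r\#M,$$
where $M$ is a connected sum of $k$ lens spaces of order $r$, and $Y_r$ is the filling of the exterior of $L$ along the slopes $r\lambda_i-\mu_i$.

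Most $\SpinC$ structures on $Y_r$ have Floer homology of rank one. To see this, note that the slopes $\lambda_i$, $(j-1)\lambda_i-\mu_i$ and $j\lambda_i-\mu_i$ form a surgery triad. Applying the exact triangle repeatedly gives
$$\rk\HFa(Y_r)\leq\sum_{L'\subset L}r^{|L'|}\,\rk\HFa(S^3_f(L'))=r^k+O(r^{k-1}),$$
where the sum is over all sublinks and $|L'|$ is the number of components. Also
$$|H_1(Y_r)|=|\det(rQ-I)|=r^k+O(r^{k-1}).$$
Each $\SpinC$ structure contributes rank at least one, so only $O(r^{k-1})$ of them contribute more.

Now fix $\s$. Blow up $r-2$ points on the core of each two-handle of $X_{\phi-2}(\Lambda)$. The proper transforms of the cores give an embedding of $Z$ in the blow-up. As we vary the signs at the blow-ups, the restriction of $\s$ to $\partial Z$ runs through the structures
$$\ft+a,\qquad a\in\{0,\dots,r-2\}^k,$$
for a fixed $\ft$. Here we identify $H^2(\partial Z;\Z)$ with $\Z^k/r(rQ-I)\Z^k$.

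The order of $H^2(Y_r;\Z)$ is prime to $r$. Hence $H^2(M;\Z)$ is the unique subgroup of $H^2(\partial Z;\Z)$ of order $r^k$, namely the image of $(rQ-I)\Z^k$. So $a$ and $a'$ give the same structure on $Y_r$ only if $a-a'\in(rQ-I)\Z^k$. For $0\neq v\in\Z^k$ and large $r$, in the supremum norm,
$$|(rQ-I)v|\geq\big(r-\|Q^{-1}\|\big)\,|Qv|>r/2.$$
The vectors $a$ with entries in $[0,r/2]$ therefore give at least $(r/2)^k$ different structures on $Y_r$. For $r$ large, independently of $\s$, one of them has rank one. Choose the signs accordingly.

For this choice $\HFa(\partial Z,\s|_{\partial Z})$ has rank one, so $HF^-(\partial Z,\s|_{\partial Z})$ injects into $HF^\infty$. Since $b_2^+(Z)>0$, the map induced by $Z$ on $HF^\infty$ vanishes \cite[Lemma 8.2]{OS06}. The map on $HF^-$ therefore vanishes. So does the map on $\HFa$, because $HF^-(S^3)$ surjects onto $\HFa(S^3)$. By the blow-up formula and the composition law \cite{OS06}, the map in the statement factors through this one.
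\end{proof}

\subsection{Whitehead doubles}

The next step passes from a link to a knot. Let $(\Lambda,\phi)$ be any framed link with $k$ components. Let $\Lambda_i'$ be the push-off of $\Lambda_i$ with framing $\phi_i-1$. Let $A_i$ be the annulus between $\Lambda_i$ and $\Lambda_i'$, and let $V_i$ be a thin tubular neighborhood of $\Lambda_i'$. Put
$$J_i=D_-(\Lambda_i',\phi_i)\subset V_i.$$
Changing one crossing of the clasp turns $J_i$ into a knot $O_i$ which bounds a disk in $V_i$. There is a crossing circle $c_i\subset V_i$, having linking number zero with $O_i$, such that $(-1)$-surgery on $c_i$ turns $O_i$ back into $J_i$.

Join each $O_i$ by a band to a small distant unknot. We choose the bands disjoint from one another, from the $A_j$ and $c_j$, and from the interiors of the spanning disks of the unknots. We also require that the $i$th band cross $\partial V_i$ once and miss the other $V_j$. The result is an unknot $R$, split from $\Lambda$. Surgery on all the $c_i$ turns $R$ into a knot $J$, which is a band sum of the $J_i$ and an unknot.

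\begin{prop}\label{prop:Double}
If $X_{\phi-2}(\Lambda)$ induces the zero map on $\HFa$ in every $\SpinC$ structure, then $\tau(J)<0$.
\end{prop}

\begin{proof}
The knot $R$ has a Seifert surface disjoint from all $\Lambda_i$ and $c_i$. We consider the groups $\HFKa(Y,R)$, summed over all $\SpinC$ structures and Alexander gradings, where $Y$ is obtained by surgery on some of these curves.

A two-handle attached away from the Seifert surface induces, in each $\SpinC$ structure, a filtered map on $\widehat{CF}$, and hence a map on $\HFKa$. The sums of these maps over all $\SpinC$ structures fit into surgery exact triangles \cite[Section 8]{OS04}. The maps obey the composition law, and they are compatible with the K\"unneth isomorphism \cite{ZemF,ZemC}. We use three kinds.
\begin{itemize}
\item $G_i$ is the map for the two-handle along $\Lambda_i$ with framing $\phi_i-2$, summed over all $\SpinC$ structures.
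\item $H_i$ is the preceding map in the exact triangle. It is induced by the two-handle which undoes $(\phi_i-1)$-surgery on $\Lambda_i$, and $\ker G_i=\operatorname{im}H_i$.
\item $B_i$ is the map for the $(-1)$-framed two-handle along $c_i$. This cobordism is a blown-up product, and we sum only over the $\SpinC$ structures whose first Chern class is $+1$ on the oriented exceptional sphere.
\end{itemize}
By the composition law, maps associated with disjoint attaching circles commute.

We claim that $B_iH_i=0$. Since $B_iH_i=H_iB_i$, it is enough to show that $B_i$ vanishes for a manifold $Y$ in which $(\phi_i-1)$-surgery has been performed on $\Lambda_i$. In such a manifold, $A_i$ extends to a disk bounded by $\Lambda_i'$, which induces the framing $\phi_i-1$. Thus $V_i$ lies in a ball meeting $R$ in an unknotted arc. Surgery on $c_i$ ties this arc into $D_-(U,1)$, the left-handed trefoil. Under the K\"unneth isomorphism, $B_i$ is therefore the tensor product of the identity with a map
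$$\HFKa(S^3,U)\longrightarrow\HFKa(S^3,-T_{2,3}).$$
This map preserves the Maslov and Alexander gradings. Its source lies in bigrading $(0,0)$, while the part of its target in Alexander grading $0$ has Maslov grading $1$. So it is zero, and the claim follows. In other words,
\begin{equation}\label{eq:Kernel}
\ker G_i\subset\ker B_i.
\end{equation}

Let $x$ generate $\HFKa(S^3,R)$. As $R$ is an unknot split from $\Lambda$, the hypothesis gives $G_1\cdots G_k(x)=0$. By \eqref{eq:Kernel} and commutativity, we may replace the $G_i$ by the $B_i$ one at a time. Hence
$$B_1\cdots B_k(x)=0\in\HFKa(S^3,J).$$

The map $B_1\cdots B_k$ is the associated graded map of a filtered chain map from $\widehat{CF}(S^3)$, filtered by $R$, to $\widehat{CF}(S^3)$, filtered by $J$. By the blow-up formula, this chain map is an isomorphism on $\HFa(S^3)$. It therefore sends a generating cycle in filtration level $0$ to a generating cycle $y$ in filtration level at most $0$. We have just seen that the class of $y$ in the associated graded homology at level $0$ vanishes. So $y$ is homologous to a cycle in level at most $-1$, and $\tau(J)\leq-1$.
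\end{proof}

\subsection{H-slice knots with positive $\tau$}

We use the following standard observation. Suppose that $K$ is H-slice in $X$, and that $P$ is a pattern with $P(U)$ unknotted. Then the untwisted satellite $P(K)$ is H-slice in $X$. Indeed, a neighborhood of the slice disk is a four-ball, in whose boundary $K$ is an unknot with the same Seifert framing.

\begin{proof}[Proof of Theorem~\ref{thm:HSlice}]
Take $(\Lambda,\phi)$ as in Lemma~\ref{lem:Cable}, with $V_i$ inside the attaching region of the $i$th two-handle $h_i$ of $X$. By Proposition~\ref{prop:Double}, the associated knot $J$ has $\tau(J)<0$.

In the three-sphere $\partial h_i$, the curve $\Lambda_i'$ is an $(r,-1)$ torus knot, and hence an unknot. Its Seifert framing there exceeds the cabling framing by $r$, so it equals $\phi_i$. Thus $J_i$ is an unknot in $\partial h_i$ and bounds a disk in $h_i$. This disk is null-homologous, since $J_i$ has winding number zero. Joining these disks by bands, we see that $J$ bounds a null-homologous disk in the complement of the zero-handle. That complement induces the opposite orientation on $S^3$. So $-J$ is H-slice in $X$, and $\tau(-J)>0$.

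Now put
$$D=D_+(-J,0),\qquad E=D_+(T_{2,3},0).$$
Both knots have genus one, trivial Alexander polynomial and $\tau=1$. By Sato \cite[Theorem 1.2]{Sato}, any genus one knot with $\tau=1$ is $\nu^+$-equivalent to $T_{2,3}$. By Kim and Park \cite[Theorem B]{KP}, cabling preserves $\nu^+$-equivalence. So the cables $D_{p,1}$ and $E_{p,1}$ are $\nu^+$-equivalent, and they have the same $\tau$.

The knot $E$ is strongly quasipositive \cite{Rud}, so it is the closure of a braid on some number $a$ of strands with writhe $w=a+1$. Take $p$ parallel copies of this braid and multiply by $(\sigma_1\cdots\sigma_{p-1})^{1-pw}$. This gives a braid $\beta_p$ with closure $E_{p,1}$ and
\begin{equation}\label{eq:sl}
\slk(\beta_p)=p^2w+(p-1)(1-pw)-pa=2p-1.
\end{equation}
Plamenevskaya's bound $\slk(\beta)+1\leq2\tau(\widehat\beta)$ \cite{Pla} gives $\tau(E_{p,1})\geq p$. Equality holds because $E_{p,1}$ has genus $p$. Thus $D_{p,1}$ has $\tau=p$ and trivial Alexander polynomial, and it is H-slice in $X$ by the observation above.

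Finally, $K3$ has a handle decomposition of the required kind \cite[Section 8.3]{GS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Converse}]
One direction is \eqref{eq:OS}. For the other, it suffices to show that some blow-up of $X$ has a handle decomposition without one- or three-handles.

Let $H$ be the union of the zero-handle and the one-handles. Let $\gamma\subset\partial H$ be a circle which runs once over a chosen one-handle. Blowing up adds a two-handle along an unknot. The old attaching circles normally generate $\pi_1(\partial H)$, so we can slide the new circle over them until it is homotopic to $\gamma$ in $\partial H$. It then differs from $\gamma$ by isotopy and by crossing changes with itself. Each crossing change can be effected by a further blow-up. The new two-handle then cancels the chosen one-handle, and no three-handle has been added.

We remove all one-handles in this way, turn the decomposition upside down, and repeat.
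\end{proof}

\subsection{The knots $K_p$}

\begin{proof}[Proof of Theorem~\ref{thm:Gap}]
Take $D$ and $E$ as above, with $X=K3$, and let
$$K_p=E_{p,1}\#-(D_{p,1}).$$
Its Alexander polynomial is trivial. The two cables are $\nu^+$-equivalent, which means that $\nu^+(K_p)=\nu^+(-K_p)=0$.

Apply Proposition~\ref{prop:Lower} to the braid $\beta_p$ and the null-homologous disk in $K3^\circ$ bounded by $D_{p,1}$. By \eqref{eq:sl}, we obtain $\nuS(K_p)\geq p$. If $K$ is the closure of a braid $\beta$, we can use the connected sum of $\beta$ and $\beta_p$ instead. This gives
$$\nuS(K\#K_p)\geq p+\tfrac12\big(\slk(\beta)+1\big).$$

The knot $-D$ has a negative clasp, so it is obtained from the unknot by $(-1)$-surgery on a crossing circle of linking number zero. Hence $-D$ is H-slice in $\mCP$, and so is its satellite $-(D_{p,1})$. Adding a Seifert surface for $E_{p,1}$, we see that $K_p$ bounds a null-homologous surface of genus $p$ in $B^4\#\mCP$. Theorem~\ref{thm:Main} gives $\nuS(K_p)\leq p$.
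\end{proof}

\section{Generalizations to other four-manifolds}\label{sec:General}

It remains to prove Theorem~\ref{thm:Indefinite}. A knot is \emph{thin} if its knot Floer homology is supported on a single diagonal. Quasi-alternating knots are thin \cite{MO}. For such knots, the only obstruction to a local map is homological.

\begin{prop}\label{prop:Thin}
If $K$ is thin and $\tau(K)\geq0$, then $\nuS(K)=\tau(K)$.
\end{prop}

\begin{proof}
Let $m=\tau(K)$, let $n$ be large, and put $A=\Sigma^{-q_{n,m}\C}\SWF(S^3_n(K),\ft_m)$. By Corollary~\ref{cor:Compare}, it suffices to find a local map $S^0\to A$.

By (P4) and the large surgery formula \cite{OS04}, the reduced homology of $A$ is the homology of the subquotient $\{\max(i,j-m)=0\}$ of $CFK^\infty(K)$. By \cite{Pet}, $CFK^\infty(K)$ is the sum of the complex of $T_{2,2m+1}$ and of acyclic squares with sides of length one. Hence $V_m(K)=0$. The first summand contributes $\F$ in degree $0$. A square contributes only if it is centered in Alexander grading $m$, and it then contributes in degrees $0$ and $-1$. So the mod $2$ homology of $A$ vanishes below degree $-1$.

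The manifold $-X_n(K)$, viewed as a cobordism from $S^3_n(K)$ to $S^3$, induces a map $v\colon A\to S^0$ which is an equivalence on fixed points. Its cofiber $C$ is a finite free $\T$-spectrum. Since $V_m(K)=0$, the non-torsion class $v^*(1)$ in the Borel cohomology of $A$ is not divisible by $U$. By the Gysin sequence, its image in ordinary cohomology is non-zero. Thus $v$ is surjective on ordinary mod $2$ homology, and the mod $2$ homology of $C$ vanishes in negative degrees.

The Adams isomorphism \cite[Chapter V]{LMS} identifies $\pi_0^{\T}(C)$ with $\pi_{-1}(C_{h\T})$. This group is finitely generated and vanishes after localizing at $2$, so it has odd order. An odd multiple of the identity of $S^0$ therefore lifts through $v$. The lift is a local map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Indefinite}]
For any braid $\beta$ whose closure is a knot, Corollary~\ref{cor:Compare} and Plamenevskaya's bound give
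$$\nuS(\widehat\beta\#-K)\geq\tau(\widehat\beta)-\tau(K)\geq\tfrac12\big(\slk(\beta)+1\big)-\tau(K).$$
So the maximum defining $\tauS(K)$ exists and is at most $\tau(K)$. The genus bound is now Proposition~\ref{prop:Lower}. If $\widehat\beta=K$, then $\widehat\beta\#-K$ is slice, and hence $\slk(\beta)+1\leq2\tauS(K)$.

Suppose that $K$ is thin, and take $\beta=\sigma_1^{2\ell+1}$ with $\ell>|\tau(K)|$. Then $\widehat\beta\#-K$ is thin, with $\tau=\ell-\tau(K)>0$. Proposition~\ref{prop:Thin} gives
$$\tauS(K)\geq\ell-\big(\ell-\tau(K)\big)=\tau(K).\qedhere$$
\end{proof}

Our argument uses admissibility in an essential way. We do not know whether Theorem~\ref{thm:Indefinite} holds for every four-manifold with $b_2^+>1$ and a non-zero Seiberg--Witten invariant. By Theorem~\ref{thm:HSlice}, $\tauS$ cannot be replaced by $\tau$ in it, even at the cost of an additive constant depending on $X$.

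\begin{thebibliography}{99}

\bibitem{Bar} D. Baraglia, \emph{On the slice genus of quasipositive knots in indefinite 4-manifolds}, arXiv:2204.09886.

\bibitem{Bar2} D. Baraglia, \emph{Knot concordance invariants from Seiberg--Witten theory and slice genus bounds in 4-manifolds}, arXiv:2205.11670.

\bibitem{Bau} S. Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. 155 (2004).

\bibitem{BF} S. Bauer and M. Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: I}, Invent. Math. 155 (2004).

\bibitem{CG} D. Cristofaro-Gardiner, \emph{The absolute gradings on embedded contact homology and Seiberg--Witten Floer cohomology}, Algebr. Geom. Topol. 13 (2013).

\bibitem{DISST} A. Daemi, H. Imori, K. Sato, C. Scaduto and M. Taniguchi, \emph{Instantons, special cycles, and knot concordance}, arXiv:2209.05400.

\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

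\bibitem{Gor} C. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem{Hed} M. Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. 11 (2007).

\bibitem{HR} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, arXiv:2009.05462.

\bibitem{Hom} J. Hom, \emph{A survey on Heegaard Floer homology and concordance}, arXiv:1512.00383.

\bibitem{HW} J. Hom and Z. Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. 14 (2016).

\bibitem{IKT} N. Iida, H. Konno and M. Taniguchi, \emph{A note on generalized Thurston--Bennequin inequalities}, arXiv:2207.00229.

\bibitem{IMT} N. Iida, A. Mukherjee and M. Taniguchi, \emph{An adjunction inequality for the Bauer--Furuta type invariants, with applications to sliceness and 4-manifold topology}, arXiv:2102.02076.

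\bibitem{JZ} A. Juh\'asz and I. Zemke, \emph{New Heegaard Floer slice genus and clasp number bounds}, arXiv:2007.07106.

\bibitem{Kh} T. Khandhawit, \emph{A new gauge slice for the relative Bauer--Furuta invariants}, Geom. Topol. 19 (2015).

\bibitem{KP} M. H. Kim and K. Park, \emph{An infinite-rank summand of knots with trivial Alexander polynomial}, arXiv:1604.04037.

\bibitem{KM93} P. Kronheimer and T. Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology 32 (1993).

\bibitem{KM94} P. Kronheimer and T. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994).

\bibitem{KM07} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge Univ. Press, 2007.

\bibitem{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. Taubes, \emph{$HF=HM$, I--V}, Geom. Topol. 24 (2020).

\bibitem{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

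\bibitem{LM} T. Lidman and C. Manolescu, \emph{The equivalence of two Seiberg--Witten Floer homologies}, Ast\'erisque 399 (2018).

\bibitem{Man03} C. Manolescu, \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. 7 (2003).

\bibitem{Man07} C. Manolescu, \emph{A gluing theorem for the relative Bauer--Furuta invariants}, J. Differential Geom. 76 (2007).

\bibitem{Man16} C. Manolescu, \emph{Pin(2)-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. 29 (2016).

\bibitem{MMP} C. Manolescu, M. Marengon and L. Piccirillo, \emph{Relative genus bounds in indefinite four-manifolds}, arXiv:2012.12270.

\bibitem{MMSW} C. Manolescu, M. Marengon, S. Sarkar and M. Willis, \emph{A generalization of Rasmussen's invariant, with applications to surfaces in some four-manifolds}, Duke Math. J. 172 (2023).

\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of the G\"okova Geometry-Topology Conference 2007.

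\bibitem{NQ} K. Nakamura and Q. Qin, \emph{Slicing in symplectic 4-manifolds}, arXiv:2612.32643.

\bibitem{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

\bibitem{OS03} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. 7 (2003), 615--639.

\bibitem{OS04} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem{OS06} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).

\bibitem{Pet} I. Petkova, \emph{Cables of thin knots and bordered Heegaard Floer homology}, Quantum Topol. 4 (2013).

\bibitem{Pla} O. Plamenevskaya, \emph{Bounds for the Thurston--Bennequin number from Floer homology}, Algebr. Geom. Topol. 4 (2004).

\bibitem{Ram} V. G. B. Ramos, \emph{Absolute gradings on ECH and Heegaard Floer homology}, Quantum Topol. 9 (2018).

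\bibitem{Ras} J. Rasmussen, \emph{Lens space surgeries and a conjecture of Goda and Teragaito}, Geom. Topol. 8 (2004).

\bibitem{Ren} Q. Ren, \emph{Lee filtration structure of torus links}, Geom. Topol. 29 (2025).

\bibitem{Rud} L. Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. 29 (1993).

\bibitem{Sato} K. Sato, \emph{The $\nu^+$-equivalence classes of genus one knots}, arXiv:1907.09116.

\bibitem{Sto} M. Stoffregen, \emph{Pin(2)-equivariant Seiberg--Witten Floer homology of Seifert fibrations}, Compos. Math. 156 (2020).

\bibitem{ZemC} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. London Math. Soc. 119 (2019).

\bibitem{ZemGr} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019).

\bibitem{ZemF} I. Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. 12 (2019).

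\end{thebibliography}

\end{document}
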